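\documentclass{amsart}
\usepackage{amssymb,amsmath,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Aut{\operatorname{Aut}}
\def\Cl{\operatorname{Cl}}
\def\Proj{\operatorname{Proj}}
\def\Spec{\operatorname{Spec}}
\def\ord{\operatorname{ord}}
\def\sgn{\operatorname{sgn}}
\def\vol{\operatorname{vol}}
\def\div{\operatorname{div}}

\begin{document}
\title{On terminal Fano $3$-folds with $\CC^*$-action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an anticanonical complex for every log terminal Fano variety with a torus action, with no assumption on the complexity or the Cox ring. Its leaves are polytopes indexed by the divisors over the anticanonical quotient, and the height of a leaf is the reciprocal of a log discrepancy on that quotient. As an application, we determine the terminal $\QQ$-factorial Fano threefolds of Picard number one with a $\CC^*$-action whose quotient is a Du Val surface without boundary. Apart from those with a two-torus action, they form 26 families. Seventeen of these come from Geiser and Bertini involutions. No computer calculation is needed.
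\end{abstract}

\maketitle

\section{The main results}

We work over $\CC$ and call a normal projective variety \emph{Fano} if its anticanonical divisor is $\QQ$-Cartier and ample. The terminal $\QQ$-factorial Fano threefolds $X$ of Picard number one are not classified. One way to approach them is by the dimension of a maximal torus of $\Aut(X)$. Dimension three is the toric case~\cite{Ka}. Dimension two was settled by Bechtold, Hausen, Huggenberger and Nicolussi~\cite{BHHN}, using the fact that the Cox ring is then defined by trinomials.

Here we enter the case of a one-dimensional torus, where no such description of the Cox ring is available. The smooth examples are known from~\cite{KPS}. The classifications of singular examples in~\cite{HW1,HW2,Gh} prescribe the shape of the Cox ring or the space of orbits. We work instead with the \emph{central quotient}
$$
Y \ := \ \Proj \bigoplus_{m \ge 0} H^0(X,-mK_X)^{\TT},
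$$
where the torus $\TT$ acts on anticanonical tensors in the natural way. It carries a boundary $\Delta = \sum (1-1/q_F)F$, where $q_F$ is the multiplicity of the quotient map over the prime divisor $F \subseteq Y$. We say that a threefold with $\CC^*$-action has a \emph{Du Val quotient} if $\Delta = 0$ and $Y$ has at most Du Val singularities.

Our list involves six del Pezzo surfaces $S_d$ of degree $d$. The first three are $S_9 = \PP_2$, $S_8 = \PP_{1,1,2}$ and $S_6 = \PP_{1,2,3}$, with class group $\ZZ$. The others have Cox rings with four generators and one relation:
$$
\begin{array}{cccc}
\toprule
 & \text{relation} & \Cl(S_d) & \deg(z_1),\ldots,\deg(z_4) \\
\midrule
S_5 & z_1z_2+z_3^3+z_4^2 & \ZZ & 1,\ 5,\ 2,\ 3 \\
S_3 & z_1z_2+z_3^4+z_4^2 & \ZZ \oplus \ZZ/2\ZZ & (1,\bar1),\ (3,\bar1),\ (1,\bar0),\ (2,\bar1) \\
S_2 & z_1z_2+z_3^3+z_4^3 & \ZZ \oplus \ZZ/3\ZZ & (1,\bar1),\ (2,\bar2),\ (1,\bar2),\ (1,\bar0) \\
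\bottomrule
\end{array}
$$
For Weil divisors $\theta_+,\theta_-$ on $Y$ with effective sum, set
$$
X(Y,\theta_+,\theta_-) \ := \ \Proj \bigoplus_{m \ge 0} \bigoplus_{u \in \ZZ} H^0(Y,-mK_Y - |u|\,\theta_{\sgn(u)})\,\chi^u .
$$
Here $\Proj$ refers to the grading by $m$, and $u$ defines a $\CC^*$-action. Two kinds of data will occur.

\smallskip
\noindent\emph{Type I.} Take a class $\theta$ on $S_d$ and a weighted blow-up $\pi \colon Y \to S_d$ of a smooth point, with weights $(1,n)$ and exceptional curve $E$, such that $-K_Y$ is ample. Put $b := -K_{S_d} \cdot \theta$ and $\theta_- = -\theta_+ := \pi^*\theta - bE$.

\smallskip
\noindent\emph{Type II.} Take $Y = S_d$ and divisors $\theta_\pm$ such that $\Gamma := \theta_+ + \theta_-$ is a reduced irreducible curve avoiding the singular points of $Y$.

\begin{theorem}\label{thm:classif}
Let $X$ be a terminal $\QQ$-factorial Fano threefold of Picard number one with an effective $\CC^*$-action having a Du Val quotient. Then $X$ admits an effective two-torus action, and so appears in~\cite{Ka} or~\cite{BHHN}, or $X \cong X(Y,\theta_+,\theta_-)$ with data from the tables below. We write $i(X)$ for the divisibility of $-K_X$ in $\Cl(X)$ modulo torsion. The families of type~I are
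$$
\begin{array}{ccccccc}
\toprule
\text{No.} & S_d & \theta & n & \Cl(X) & i(X) & (-K_X)^3 \\
\midrule
1 & S_9 & 1 & 8 & \ZZ & 1 & 34/3 \\
2 & S_8 & 1 & 7 & \ZZ & 1 & 15 \\
3 & S_8 & 3 & 7 & \ZZ \oplus \ZZ/3\ZZ & 1 & 5 \\
4 & S_6 & 1 & 5 & \ZZ & 1 & 22 \\
5 & S_5 & 1 & 4 & \ZZ & 1 & 18 \\
6 & S_5 & 3 & 4 & \ZZ \oplus \ZZ/3\ZZ & 1 & 6 \\
7 & S_3 & (1,\bar0) & 2 & \ZZ \oplus \ZZ/2\ZZ & 1 & 10 \\
8 & S_2 & (1,\bar0) & 1 & \ZZ \oplus \ZZ/3\ZZ & 1 & 6 \\
\midrule
9 & S_9 & 1 & 7 & \ZZ & 2 & 64/3 \\
10 & S_9 & 2 & 7 & \ZZ \oplus \ZZ/2\ZZ & 2 & 32/3 \\
11 & S_6 & 1 & 4 & \ZZ & 2 & 40 \\
12 & S_6 & 5 & 4 & \ZZ \oplus \ZZ/5\ZZ & 2 & 8 \\
13 & S_5 & 1 & 3 & \ZZ & 2 & 32 \\
14 & S_5 & 2 & 3 & \ZZ \oplus \ZZ/2\ZZ & 2 & 16 \\
15 & S_5 & 4 & 3 & \ZZ \oplus \ZZ/4\ZZ & 2 & 8 \\
16 & S_3 & (1,\bar0) & 1 & \ZZ \oplus \ZZ/2\ZZ & 2 & 16 \\
17 & S_3 & (2,\bar1) & 1 & \ZZ \oplus \ZZ/4\ZZ & 2 & 8 \\
\bottomrule
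\end{array}
$$
and the families of type~II are
$$
\begin{array}{ccccccc}
\toprule
\text{No.} & S_d & \theta_+ & \theta_- & \Cl(X) & i(X) & (-K_X)^3 \\
\midrule
18 & S_9 & 1 & 2 & \ZZ & 3 & 81/2 \\
19 & S_9 & 2 & 2 & \ZZ & 3 & 27 \\
20 & S_8 & 1 & 3 & \ZZ & 4 & 128/3 \\
21 & S_8 & 3 & 3 & \ZZ & 4 & 64/3 \\
22 & S_6 & 1 & 5 & \ZZ & 6 & 216/5 \\
23 & S_5 & 1 & 4 & \ZZ & 5 & 125/4 \\
24 & S_5 & 2 & 3 & \ZZ & 5 & 125/6 \\
25 & S_3 & (1,\bar0) & (2,\bar1) & \ZZ \oplus \ZZ/2\ZZ & 3 & 27/2 \\
26 & S_2 & (1,\bar0) & (1,\bar2) & \ZZ \oplus \ZZ/3\ZZ & 2 & 8 \\
\bottomrule
\end{array}
$$
Conversely, each family is non-empty and consists of terminal $\QQ$-factorial Fano threefolds of Picard number one with Du Val quotient. For the members of type~I, and for those of type~II with smooth $\Gamma$, the acting $\CC^*$ is a maximal torus of $\Aut(X)$. Such members from different families are not isomorphic.
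\end{theorem}

The theorem allows arbitrary terminal singularities and torsion in the class group. It does not give the full classification for one-dimensional tori, because the condition on the quotient is a real restriction. For example, a general hypersurface $xy = f_{10}(z_1,z_2,z_3)$ in $\PP_{3,7,1,2,5}$ is terminal with central quotient $\PP_{1,2,5}$. We leave the other quotients open. Also, we classify varieties with an action, and do not claim that their deformation classes are new.

Nos.~4 and~11 are the smooth threefolds $V_{22}$ and $V_5$ with $\CC^*$-action. Their description through weighted blow-ups of $\PP_{1,2,3}$ is due to McDuff~\cite{Mc}, in the symplectic setting. Nos.~1, 2 and~9 are non-Gorenstein relatives: they compactify $\CC^3$ and have two cyclic quotient singularities each; see Proposition~\ref{prop:fixed}.

The tool behind the classification applies in all dimensions and to all quotients. Let $X$ be a Fano variety with an effective action of a torus $\TT$, with character lattice $M$ and dual lattice $N$. Set $\KK := \CC(X)^\TT$, and choose rational eigenfunctions $\chi^u$ of weight $u \in M$ with $\chi^{u+u'} = \chi^u\chi^{u'}$. Let $\vartheta$ be the wedge product of the vector fields given by a basis of $N$. Each homogeneous element of
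$$
R(X) \ := \ \bigoplus_{m \ge 0} H^0(X,-mK_X)
$$
has the form $s = \sigma\chi^u\vartheta^m$, where $\sigma$ is a rational $m$-anticanonical tensor of the field $\KK$. For a prime divisor $F$ on a normal model of $\KK$, put $\ell_F(\sigma) := m - \ord_F(\sigma)$.

\begin{definition}
Let $s_j = \sigma_j\chi^{u_j}\vartheta^{m_j}$ be finitely many homogeneous generators of $R(X)$. On the half space $\QQ_{\ge 0} \times N_\QQ$, set
$$
\alpha_F(q,p) \ := \ \max_j \frac{q\,\ell_F(\sigma_j) - \langle u_j,p\rangle}{m_j}.
$$
The \emph{leaf} of $F$ is $A_F := \{(q,p);\ \alpha_F(q,p) \le 1\}$, and its \emph{height} is the supremum of $q$ on $A_F$. The \emph{lineality part} $A_0 := A_F \cap \{q=0\}$ does not depend on $F$. The \emph{anticanonical complex} of $(X,\TT)$ consists of the leaves, glued along $A_0$.
\end{definition}

\begin{theorem}\label{thm:main}
Assume that the weights of $R(X)$ generate $M_\QQ$ as a cone; this holds if $X$ is log terminal. Then $\CC(Y) = \KK$ and $-(K_Y+\Delta)$ is $\QQ$-Cartier and ample. Write $a(F)$ for the log discrepancy of $F$ with respect to $(Y,\Delta)$.
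\begin{enumerate}
\item The invariant prime divisors over $X$ correspond to the primitive lattice vectors $(q,p)$ in the glued half spaces, and their log discrepancies are the numbers $\alpha_F(q,p)$.
\item We have $\min_p \alpha_F(1,p) = a(F)$. Thus, if $a(F) > 0$, then $A_F$ is a polytope of height $1/a(F)$.
\item $X$ is canonical if and only if $\alpha_F = 1$ at every non-zero lattice point of $A_0$ and of the leaves $A_F$ with $a(F) < 1$.
\item $X$ is terminal if and only if every non-zero lattice point of $A_0$ and of the leaves $A_F$ with $a(F) \le 1$ is the primitive vector of a prime divisor on $X$.
\end{enumerate}
\end{theorem}

For log terminal $X$, only finitely many leaves have to be examined; see Remark~\ref{rem:finite}. The anticanonical complex originates in~\cite{BHHN}, for complete intersection Cox rings and under a tropical resolvability assumption. It was extended in~\cite{HW1,HMW} under conditions on a toric embedding. Our leaves are dual to the divisorial polytopes used in complexity one by Ilten and S\"u\ss~\cite{IS}. The description of invariant divisors comes from~\cite{AH,PS}, and discrepancies of varieties with torus action were studied in~\cite{LS}. That reductive quotients preserve Fano type is known from~\cite{BGLM}. What we need in addition is the exact height formula~(ii).

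\section{Discrepancies}

This section contains the proof of Theorem~\ref{thm:main}. The idea is that log discrepancies of a Fano variety are pole orders of global anticanonical tensors. For a rational $m$-anticanonical tensor $s$ and a prime divisor $D$ on a normal model, we again write $\ell_D(s) := m - \ord_D(s)$.

\begin{lemma}\label{lem:pole}
Let $V$ be a normal projective variety and $B$ a $\QQ$-divisor with $-(K_V+B)$ ample. The log discrepancy of a prime divisor $D$ over $(V,B)$ is the maximum of $\ell_D(s)/m$, taken over $m > 0$ and $0 \ne s \in H^0(V,-m(K_V+B))$.
\end{lemma}

\begin{proof}
Let $a$ be the log discrepancy. The pullback of the effective divisor $\div(s) - mB$ has coefficient $\ord_D(s) - m(1-a) = ma - \ell_D(s)$ along $D$. This coefficient is non-negative, and it is zero for a general member of a free linear system.
\end{proof}

For a prime divisor $F$ on a normal model of $\KK$ and a primitive $(q,p) \in \ZZ_{\ge 0} \times N$, define a valuation of $\CC(X) = \KK(\chi^u;\ u \in M)$ by
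\begin{equation}\label{eq:val}
\sum f_u\chi^u \ \mapsto \ \min_u \bigl(q \ord_F(f_u) + \langle u,p\rangle\bigr).
\end{equation}

\begin{lemma}\label{lem:val}
The valuations~\eqref{eq:val} are exactly those of the invariant prime divisors $D$ over $X$. For $D$ given by $F$ and $(q,p)$, we have
$$
\ell_D(\sigma\chi^u\vartheta^m) \ = \ q\,\ell_F(\sigma) - \langle u,p\rangle .
$$
\end{lemma}

\begin{proof}
An invariant valuation takes on a sum of eigenfunctions of different weights the minimum of its values on the summands. By Abhyankar's inequality, the restriction of a divisorial valuation to $\KK$ is trivial or a multiple of a divisorial valuation. So $\ord_D$ has the form~\eqref{eq:val}, and $(q,p)$ is primitive because the value group is $\ZZ$.

Conversely, choose \'etale coordinates $y_1,\ldots,y_c$ at a general point of $F$, with $F = V(y_1)$ and the other $y_i$ invertible. With respect to the $y_i$ and the $\chi^u$, the valuation~\eqref{eq:val} is that of the toric divisor $D$ with primitive vector $(q,0,\ldots,0,p)$. Put $\tau := y_1\partial_1 \wedge \ldots \wedge y_c\partial_c$. Then $\tau\vartheta$ has a simple zero along $D$. If $\sigma = g\tau^m$, then $\ord_F(g) = -\ell_F(\sigma)$, and the formula follows.
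\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be an invariant prime divisor over $X$. The function $\ell_D$ is additive on products, and on a sum of tensors of the same degree it is at most the maximum of its values on the summands. So the maximum in Lemma~\ref{lem:pole} is attained at a generator $s_j$, and Lemma~\ref{lem:val} gives~(i). This argument does not use the assumption on the weights. If $X$ is log terminal, it shows $\max_j \langle -u_j,p\rangle > 0$ for all $p \ne 0$. Hence the $u_j$ generate $M_\QQ$ as a cone.

Under this assumption, the weights of $R(X)$ form a group. Any $0 \ne f \in \KK$ is a quotient of two homogeneous sections of the same degree and weight. Multiplying both by a section of the opposite weight shows $f \in \CC(Y)$. For sufficiently divisible $m$, the tensors $\sigma$ with $\sigma\vartheta^m \in R(X)$ generate an invertible sheaf on the normal variety $Y$, isomorphic to $\mathcal{O}_Y(m)$. Write it as $\mathcal{O}_Y(-m(K_Y+\Delta'))$. Then $-(K_Y+\Delta')$ is ample. By Lemma~\ref{lem:pole}, the log discrepancy $a'(F)$ for $(Y,\Delta')$ is the maximum of $\ell_F(\sigma)/m$ over the sections of weight zero.

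These sections are spanned by the monomials of weight zero in the $s_j$. Linear programming duality gives
$$
a'(F) \ = \ \max\Bigl\{\sum \lambda_j\ell_F(\sigma_j);\ \lambda_j \ge 0,\ \sum \lambda_jm_j = 1,\ \sum \lambda_ju_j = 0\Bigr\} \ = \ \min_p \alpha_F(1,p).
$$

It remains to identify $\Delta'$. The quotient map $X^{ss} \to Y$ is surjective, so every prime divisor $F \subseteq Y$ is dominated by an invariant prime divisor $D \subseteq X^{ss}$. Let $(q,p)$ be its vector. Then $qa'(F) \le \alpha_F(q,p) = 1$. Some section of weight zero does not vanish on $D$, and this gives equality. So $q = q_F$ is independent of $D$, and $\Delta' = \Delta$. This proves~(ii).

Canonicity and terminality can be tested on an equivariant resolution, all of whose exceptional divisors are invariant. The functions $\alpha_F$ are positively homogeneous and satisfy $\alpha_F(q,p) \ge qa(F)$ for $q>0$. Thus (iii) and~(iv) follow from~(i).
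\end{proof}

\begin{remark}\label{rem:finite}
If $X$ is log terminal, then $(Y,\Delta)$ is klt by~(ii). So only finitely many exceptional $F$ satisfy $a(F) \le 1$; see~\cite[Prop.~2.36]{KM}. For all but finitely many prime divisors $F \subseteq Y$, every $\ord_F(\sigma_j)$ vanishes. In that case $A_F$ is the pyramid over $A_0$ with apex $(1,0)$, and it imposes no further condition.
\end{remark}

\section{Fano varieties with $\CC^*$-action}

From now on, $\TT = \CC^*$ and $M = N = \ZZ$. Let $h_+$ and $-h_-$ be the largest and the smallest ratio $u/m$ occurring in $R(X)$. Then $\alpha_F(0,\mp 1) = h_\pm$. By Lemma~\ref{lem:val}, a tensor $\sigma\chi^u\vartheta^m$ is regular along the divisor given by $F$ and $(1,p)$ if and only if
\begin{equation}\label{eq:reg}
\ord_F(\sigma) + up \ \ge \ 0 .
\end{equation}
We abbreviate $\kappa := -K_Y$. For a $\QQ$-Cartier divisor $\theta$ on $Y$, we write $\theta(F)$ for the coefficient of $F$ in the pullback of $\theta$. A \emph{crepant} divisor is an exceptional one with log discrepancy one.

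The next construction is an anticanonical version of the realization of birational maps by $\CC^*$-actions; compare~\cite{Wl,BRSU}.

\begin{construction}\label{constr}
Let $Y$ be a $\QQ$-factorial canonical Fano variety of positive dimension. Let $\theta_+,\theta_-$ be Weil divisors such that $\Gamma := \theta_+ + \theta_-$ is zero or a prime divisor, and neither $-\theta_+$ nor $-\theta_-$ is pseudoeffective. Set
$$
R \ := \ \bigoplus_{m \ge 0}\bigoplus_{u \in \ZZ} H^0(Y,m\kappa - |u|\theta_{\sgn(u)})\chi^u,
\qquad
X(Y,\theta_+,\theta_-) \ := \ \Proj R .
$$
\end{construction}

\begin{proposition}\label{prop:constr}
The variety $X = X(Y,\theta_+,\theta_-)$ is Fano of dimension $\dim(Y)+1$, with central quotient $(Y,0)$ and $h_\pm = \sup\{t;\ \kappa - t\theta_\pm \text{ is big}\}$.
\begin{enumerate}
\item We have $\Cl(X) = \Cl(Y)/\ZZ\theta_-$ if $\Gamma = 0$, and $\Cl(X) = \Cl(Y)$ otherwise. In both cases, $-K_X$ is the class of $\kappa$.
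\item The anticanonical degree is $\dim(X)\int_{-h_-}^{h_+} \vol(\kappa - |t|\theta_{\sgn(t)})\,dt$.
\item $X$ is terminal if and only if $h_\pm > 1$ and, for every crepant divisor $F$ over $Y$, the interval $[-\theta_+(F),\theta_-(F)]$ contains no integer.
\end{enumerate}
\end{proposition}

\begin{proof}
The algebra $R$ is finitely generated, as $Y$ is a Mori dream space~\cite{BCHM}, and its part of degree $m=0$ is $\CC$. Remove from $Y$ the singular loci of $Y$ and $\Gamma$. Over the remaining open set, let $W$ be the relative spectrum of $\bigoplus_u \mathcal{O}(-|u|\theta_{\sgn(u)})\chi^u$. Locally, $W$ is given by $xy = f$, where $f$ is an equation of $\Gamma$. So $W$ is smooth. Its invariant prime divisors lie over the prime divisors $F \subseteq Y$ and have the vectors $(1,-\theta_+(F))$ and $(1,\theta_-(F))$. These two vectors coincide unless $F = \Gamma$. By~\eqref{eq:reg}, $R$ is the anticanonical ring of $W$. In particular, $R$ is normal.

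Localizing $R$ at sections of weight zero identifies $W$ with an open subset of $X$, on which $\mathcal{O}_X(m) = \mathcal{O}(-mK_W)$ for divisible $m$. Suppose that $X \setminus W$ contains a prime divisor. For large divisible $m$, the ample sheaf $\mathcal{O}_X(m)$ then has a rational section whose poles lie exactly along this divisor. This contradicts $H^0(W,-mK_W) = R_m$. Hence $X \setminus W$ has codimension at least two, and $X$ is Fano with $R(X) = R$. The central quotient and $h_\pm$ can be read off from $R$, and summing the dimensions of the weight spaces gives~(ii).

The group $\Cl(X)$ consists of the invariant divisors modulo the divisors of eigenfunctions. If $\Gamma = 0$, every invariant divisor is a pullback from $Y$, and $\div(\chi)$ is the pullback of $\theta_-$. Otherwise there is one more generator, the divisor over $\Gamma$ with vector $(1,-\theta_+(\Gamma))$. The relation $\div(\chi)$ identifies it with the pullback of $\theta_-$. Finally, the divisor of $\sigma\vartheta$ is the pullback of the divisor of $\sigma$. This proves~(i).

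For~(iii), we apply Theorem~\ref{thm:main}. No prime divisor on $X$ has $q=0$, so the condition on $A_0$ means $h_\pm > 1$. All leaves have height at most one. Let $a(F) = 1$. Then $(1,p) \in A_F$ holds if and only if~\eqref{eq:reg} holds for all homogeneous elements of $R$. A section of weight $\pm u$ with $u > 0$ satisfies $\ord_F(\sigma) \ge u\theta_\pm(F)$. Equality occurs for some sections, because $\kappa - \varepsilon\theta_\pm$ is ample for small $\varepsilon$. So the face of $A_F$ at height one is $[-\theta_+(F),\theta_-(F)]$. For $F \subseteq Y$, its lattice points are exactly the divisors on $X$ over $F$. Over an exceptional $F$, there is no divisor on $X$.
\end{proof}

\begin{remark}
Let $\Gamma \ne 0$ have equation $f$ in the Cox ring $\mathcal{R}(Y)$. Give $x,y$ the degrees $\theta_+,\theta_-$. Then $R_m$ is the part of degree $m\kappa$ in $\mathcal{R}(Y)[x,y]/\langle xy-f\rangle$. This gives equations for the threefolds of type~II.
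\end{remark}

\section{Structure of the quotient surfaces}

In this section, \emph{del Pezzo surface} means a Fano surface with at most Du Val singularities. Its crepant divisors are the $(-2)$-curves of the minimal resolution. We use the following known facts.

\begin{enumerate}
\item[(D1)] A del Pezzo surface of Picard number one and degree $d \ge 2$ is determined by its singularities. If these are all of type $A$, then the surface is $\PP_2$ or has type $A_1$ ($d=8$), $A_1A_2$ ($d=6$), $A_4$ ($d=5$), $2A_1A_3$ ($d=4$), $A_1A_5$ or $3A_2$ ($d=3$), or $A_7$, $A_2A_5$ or $A_12A_3$ ($d=2$); see~\cite[Thm.~1.2]{Ye}. The types $A_4$, $A_1A_5$, $A_2A_5$ are our $S_5,S_3,S_2$; see~\cite[Sec.~5.4.4]{ADHL} for the Cox rings.

\item[(D2)] Let $Y$ be a del Pezzo surface of Picard number two. A birational extremal contraction of $Y$ is a $(1,n)$-blow-up of a smooth point on a del Pezzo surface of degree $\kappa^2+n$. Its exceptional curve $E$ satisfies $E^2 = -1/n$ and $\kappa \cdot E = 1$. It passes through one point of type $A_{n-1}$ and generates the local class group there. Any other extremal contraction is a conic bundle. Then all singular points lie on double fibres, and each double fibre contains two points $A_1$, one point $A_3$, or one point of type $D$. See~\cite{Mo} and~\cite[Sec.~2]{CP}.

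\item[(D3)] A del Pezzo surface of Picard number two and degree at least three admits a non-trivial $\CC^*$-action, unless it is the cubic of type $A_5$. So does one of degree two and type $2A_3$. Those of Picard number two and degree one do not, nor do those of degree two and type $A_6$, $A_1A_2A_3$, $A_2A_4$ or $A_1A_5$. See~\cite[Main Theorem]{CP}.

\item[(D4)] In degree at least three, $\kappa$ is very ample. In degree two, $|\kappa|$ defines a double cover of $\PP_2$. In degree one, $|2\kappa|$ defines a double cover of $\PP_{1,1,2}$. The covering involutions are those of Geiser and Bertini. See~\cite[Sec.~2]{CP}.
\end{enumerate}

\begin{lemma}\label{lem:local}
Let $\theta$ be a Weil divisor near a Du Val singularity. None of the numbers $\theta(F)$, with $F$ crepant, is an integer if and only if the singularity has type $A_{r-1}$ and $\theta$ generates its local class group $\ZZ/r\ZZ$. In that case, their fractional parts are $1/r,\ldots,(r-1)/r$.
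\end{lemma}

\begin{proof}
For type $A_{r-1}$, the coefficients along the chain are congruent to $cj/r$ modulo $\ZZ$, where $1 \le j < r$ and $c$ is the local class of $\theta$. For types $D$ and $E$, the fundamental cycle has intersection number $-1$ with one exceptional curve $F$ and zero with the others. Intersecting it with the pullback of $\theta$ shows $\theta(F) \in \ZZ$.
\end{proof}

\begin{definition}
A pair $(S,\theta)$ is \emph{admissible} if $S$ is a del Pezzo surface of Picard number one, $\theta$ is a Weil divisor class with $0 < -K_S \cdot \theta < K_S^2$, and $\theta(F) \notin \ZZ$ for every crepant divisor $F$.
\end{definition}

\begin{proposition}\label{prop:adm}
The admissible pairs are the following, where $b = -K_S \cdot \theta$:
$$
\begin{array}{c|c|c|c|c|c|c}
S & S_9 & S_8 & S_6 & S_5 & S_3 & S_2 \\
\hline
\theta & 1,\ 2 & 1,\ 3 & 1,\ 5 & 1,\ 2,\ 3,\ 4 & (1,\bar0),\ (2,\bar1) & (1,\bar0),\ (1,\bar2) \\
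b & 3,\ 6 & 2,\ 6 & 1,\ 5 & 1,\ 2,\ 3,\ 4 & 1,\ 2 & 1,\ 1
\end{array}
$$
Each of these surfaces has a non-trivial $\CC^*$-action. An automorphism of $S_2$ exchanges its two classes.
\end{proposition}

\begin{proof}
Since $0 < b < d$, we have $d \ge 2$. By Lemma~\ref{lem:local}, $S$ is one of the surfaces listed in~(D1). Comparing the pullback of $\theta$ with an integral lift to the minimal resolution gives
$$
\frac{b^2}{d} - \sum \frac{c(r-c)}{r} \ \in \ \ZZ .
$$
The sum runs over the points of type $A_{r-1}$, and the local class $c$ is coprime to $r$. The left side equals $(b^2-7)/4$ for $2A_1A_3$, and $b^2/3-2$ with $b \in \{1,2\}$ for $3A_2$. It equals $1/2-7/8$ or $1/2-15/8$ for $A_7$, and $1/2-2$ for $A_12A_3$. None of these is an integer, so only the six surfaces $S_d$ remain.

For the weighted projective planes, the assertions are immediate. For $d = 5,3,2$, we have $-K_S = \deg(z_2) = d\deg(z_1)$, and $b$ is the $\ZZ$-component of $\theta$. The only possible singular points are the coordinate points of $z_1$ and $z_2$, with local class groups $\Cl(S)/\ZZ\deg(z_i)$. So $\theta$ has to generate $\Cl(S)/\ZZ K_S$, which is cyclic of order $5$, $6$, $6$ respectively. This gives the table. The weights $(1,-1,0,0)$ define a $\CC^*$-action, and on $S_2$ one can exchange $z_3$ and $z_4$.
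\end{proof}

\begin{lemma}\label{lem:exist}
Let $S$ be a del Pezzo surface of Picard number one and degree $d$, and let $1 \le n < d$. Then a general $(1,n)$-blow-up of $S$ is a del Pezzo surface.
\end{lemma}

\begin{proof}
We use induction on $n$. Let $Y'$ be $S$ if $n=1$, and a general $(1,n-1)$-blow-up otherwise. It is a del Pezzo surface of degree at least two. Let $y$ be a general point of $S$, respectively of the exceptional curve $E'$.

The anticanonical morphism of $Y'$ is unramified at $y$. This needs an argument only for $n>1$ in degree two. There, every curve preserved by the Geiser involution is numerically a multiple of $K_{Y'}$, so $E'$ does not lie in the ramification locus. It follows that every irreducible curve $G$ through $y$ satisfies $-K_{Y'} \cdot G \ge \operatorname{mult}_y(G)$, with equality only if both sides are one. There are finitely many curves of anticanonical degree one, so equality occurs only for $G = E'$.

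Blowing up $y$ on the minimal resolution therefore gives a weak del Pezzo surface whose only new $(-2)$-curve, if any, is the transform of $E'$. Its anticanonical model is a $(1,n)$-blow-up of $S$.
\end{proof}

\section{Terminal Fano threefolds}

We now prove Theorem~\ref{thm:classif}. The first step shows that Construction~\ref{constr} reaches all threefolds that we need.

\begin{proposition}\label{prop:cases}
Let $X$ be as in Theorem~\ref{thm:classif}, and assume that it has no effective two-torus action. Then $X = X(Y,\theta_+,\theta_-)$ as in Construction~\ref{constr}, and one of the following holds:
\begin{enumerate}
\item $\varrho(Y) = 2$, $\Gamma = 0$, and $Y$ has no non-trivial $\CC^*$-action;
\item $\varrho(Y) = 1$, $\Gamma \ne 0$, and no non-trivial $\CC^*$-action on $Y$ preserves $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}, $Y$ is a del Pezzo surface and all leaves have height at most one. So each invariant prime divisor of $X$ has vector $(0,\pm1)$, or has vector $(1,p)$ and lies over some $F$ with $a(F) = 1$. For every curve $F \subseteq Y$, choose one such divisor, with vector $(1,p_F)$, and put $\theta := -\sum p_FF$. Let $e$ be the number of the remaining invariant prime divisors.

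Pullback embeds the $\QQ$-divisors of $Y$ into the invariant $\QQ$-divisors of $X$, with cokernel of dimension $e$. To obtain $\Cl(X)_\QQ$, we divide by the principal divisors from $Y$ and by $\div(\chi)$. The latter is independent of the former, because $X$ is complete. Hence $1 = \varrho(Y) + e - 1$.

We shall use the following observation. Suppose that $Y$ has a non-trivial $\CC^*$-action preserving every $F$ that lies below one of the $e$ remaining divisors. After multiplying $\chi$ by an element of $\KK^*$, we may assume that $\theta$ is invariant. Extend the action to $\KK(\chi)$ by fixing $\chi$. It then permutes the valuations of the $\TT$-invariant prime divisors of $X$, so it preserves $R(X)$. This gives an effective two-torus action on $X$, contrary to our assumption.

If $e = 0$, then~\eqref{eq:reg} gives $X = X(Y,\theta,-\theta)$. The divisors $\pm\theta$ are not pseudoeffective, since $H^0(X,\mathcal{O}_X) = \CC$. We are in case~(i).

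Let $e = 1$, so that $\varrho(Y) = 1$, and let $D$ be the remaining divisor. Suppose that $D$ lies over a curve $\Gamma \subseteq Y$. The leaf $A_\Gamma$ contains the segment between the two vectors over $\Gamma$. By terminality, these are adjacent lattice points. As before, \eqref{eq:reg} shows that $X$ arises from Construction~\ref{constr}, and we are in case~(ii).

In the remaining cases, after possibly inverting the action, $D$ has vector $(0,1)$, or it has vector $(1,p)$ over a crepant divisor $F$ with $p \ge -\theta(F)$. The part of $R(X)$ of degree $m$ and weight $u$ is contained in $H^0(Y,m\kappa-u\theta)$. For $u \ge 0$, regularity along $D$ is automatic, so equality holds. Taking $m=0$ shows that $\theta$ is ample. The vector $(0,-1)$ gives no divisor on $X$, so $h_+ > 1$ and $\kappa - \theta$ is ample too.

For every crepant divisor $G$, the point $(1,-\theta(G))$ lies in $A_G$. If it were a lattice point, it would have to be the vector of $D$. Regularity along $D$ would then be automatic for all $u$, and $X$ would have non-constant regular functions. So $(Y,\theta)$ is admissible, and $Y$ has a non-trivial $\CC^*$-action by Proposition~\ref{prop:adm}. This action preserves every crepant divisor, and the observation above gives a contradiction.
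\end{proof}

\begin{proposition}\label{prop:typeI}
In case~(i) of Proposition~\ref{prop:cases}, the data are of type~I, where
\begin{equation}\label{eq:typeI}
(S_d,\theta) \text{ is admissible}, \qquad d-n \in \{1,2\}, \qquad \gcd(b,n) = 1 .
\end{equation}
Conversely, data of type~I satisfying~\eqref{eq:typeI} define a terminal Fano threefold with
$$
\Cl(X) = \ZZ \oplus \Cl(S_d)/\ZZ\theta, \qquad i(X) = d-n, \qquad (-K_X)^3 = \frac{2(d^2-n^2)}{b}.
$$
\end{proposition}

\begin{proof}
Write $\eta := \theta_- = -\theta_+$ and $\delta := \kappa^2$. By Proposition~\ref{prop:constr} and Lemma~\ref{lem:local}, the divisors $\kappa \pm \eta$ are big, $Y$ has only singularities of type $A$, and $\eta$ generates all local class groups. By~(D3), either $\delta \le 2$ or $Y$ is the cubic of type $A_5$.

\emph{Step 1: both extremal contractions are birational, with the same $n$.} Suppose that $Y$ has a conic bundle with fibre class $f$. We have $\eta \cdot f \ne 0$, because $\pm\eta$ are not pseudoeffective. Since $(\kappa \pm \eta) \cdot f > 0$, we obtain $\eta \cdot f = \pm1$. If a fibre $2f_0$ contained two points $A_1$, each would contribute $1/2$ to $\eta \cdot f_0$ modulo $\ZZ$, and $\eta \cdot f$ would be even. So all singular points have type $A_3$, and $8-\delta$ is three times their number. This forces $\delta = 2$ and type $2A_3$, which~(D3) excludes.

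Let $E,E'$ be the two exceptional curves. If $\delta \le 2$, the involution from~(D4) has invariant subspace $\QQ\kappa$ in $\Cl(Y)_\QQ$, so it exchanges $E$ and $E'$. For the cubic, each contraction has $n = 1$ or $n = 6$, and (D1) excludes $n=1$.

\emph{Step 2: $\kappa \cdot \eta = 0$.} Put $d := \delta+n$. The nef cone of $Y$ is generated by $\kappa+nE$ and $\kappa+nE'$, the pullbacks of the anticanonical classes under the two contractions. As $\pm\eta$ are not pseudoeffective, we can label the curves so that the integers
$$
b \ := \ \eta \cdot (\kappa+nE), \qquad b' \ := \ -\eta \cdot (\kappa+nE')
$$
are positive. Then $h_- = d/b$ and $h_+ = d/b'$, so $b,b' < d$. Thus $\eta$ descends to an admissible class under the contraction of $E$, and $-\eta$ does so under the contraction of $E'$.

The linear involution $\iota$ of $\Cl(Y)_\QQ$ exchanging $E$ and $E'$ is an isometry with invariant subspace $\QQ\kappa$. Hence $\eta + \iota(\eta) = 2(\kappa \cdot \eta)\kappa/\delta$. Intersecting with $\kappa+nE$ gives
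$$
b - b' \ = \ \frac{2d}{\delta}\,\kappa \cdot \eta .
$$
Here $\kappa \cdot \eta$ is an integer. For $\delta \le 2$, it vanishes because $|b-b'| < d$. For the cubic, we have $2d/\delta = 6$ and $b,b' \in \{3,6\}$, so it vanishes as well.

\emph{Step 3: the data.} Let $\pi \colon Y \to S_d$ contract $E$, and put $\theta := \pi_*\eta$. Step~2 gives $\eta = \pi^*\theta - bE$. This class generates the local class group at the point $A_{n-1}$ if and only if $\gcd(b,n) = 1$. That excludes the cubic, where $n = 6$, and proves~\eqref{eq:typeI}.

\emph{Step 4: the converse.} Assume~\eqref{eq:typeI} and put $\eta := \pi^*\theta - bE$. This class is numerically non-trivial and orthogonal to the ample class $\kappa$. So $\pm\eta$ are not pseudoeffective, and the involution from~(D4) sends $\eta$ to $-\eta$ in $\Cl(Y)_\QQ$. Hence $h_+ = h_- = d/b > 1$. By Proposition~\ref{prop:constr} and Lemma~\ref{lem:local}, $X$ is terminal.

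Since $\kappa \cdot E = 1$, the map $G \mapsto (\kappa \cdot G,\pi_*G)$ is an isomorphism $\Cl(Y) \to \ZZ \oplus \Cl(S_d)$. It sends $\eta$ to $(0,\theta)$ and $\kappa$ to $(d-n,-K_{S_d})$. This gives $\Cl(X)$ and $i(X)$. For $0 \le t \le n/b$, the class $\kappa - t\eta$ is nef, with square $(d-bt)^2/d - (n-bt)^2/n$. For $n/b \le t \le d/b$, its volume is $(d-bt)^2/d$. By symmetry,
$$
(-K_X)^3 \ = \ 6\Bigl(\frac{d^2}{3b} - \frac{n^2}{3b}\Bigr) \ = \ \frac{2(d^2-n^2)}{b}. \qedhere
$$
\end{proof}

\begin{proposition}\label{prop:typeII}
In Construction~\ref{constr}, let $Y$ be a del Pezzo surface of Picard number one and degree $d$, and let $\Gamma \ne 0$. Then $X$ is terminal if and only if both pairs $(Y,\theta_\pm)$ are admissible and $\Gamma$ avoids the singular points of $Y$. With $b_\pm := \kappa \cdot \theta_\pm$, we have
$$
(-K_X)^3 \ = \ d^2\Bigl(\frac{1}{b_+} + \frac{1}{b_-}\Bigr).
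$$
\end{proposition}

\begin{proof}
Both $\theta_\pm$ are ample and $h_\pm = d/b_\pm$. The degree formula and the sufficiency of the conditions follow from Proposition~\ref{prop:constr}. If $X$ is terminal, the same proposition shows that both pairs are admissible.

Suppose that $\Gamma$ passes through a point of type $A_{r-1}$. By Lemma~\ref{lem:local}, some crepant divisor $F$ over this point has $\theta_-(F) \equiv 1/r$ modulo $\ZZ$. The interval $[-\theta_+(F),\theta_-(F)]$ has length $\Gamma(F) \ge 1/r$. So it contains an integer, and $X$ is not terminal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classif}]
Assume that $X$ has no effective two-torus action, and apply Proposition~\ref{prop:cases}. In case~(i), we solve~\eqref{eq:typeI} with the table of Proposition~\ref{prop:adm}. For $n = d-1$, the solutions are
$$
(d,b) \ = \ (9,3),\ (8,2),\ (8,6),\ (6,1),\ (5,1),\ (5,3),\ (3,1),\ (2,1).
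$$
For $n = d-2 \ge 1$, they are
$$
(d,b) \ = \ (9,3),\ (9,6),\ (6,1),\ (6,5),\ (5,1),\ (5,2),\ (5,4),\ (3,1),\ (3,2).
$$
These are Nos.~1 to~17, and all of them exist by Lemma~\ref{lem:exist}.

In case~(ii), Proposition~\ref{prop:typeII} shows that $\theta_\pm$ are admissible classes with Cartier sum. The Cartier classes are all classes on $S_9$, the even ones on $S_8$, and the multiples of $\kappa$ on the other four surfaces. Up to order, we obtain Nos.~18 to~26 and the pairs $\theta_+ = \theta_- = 1$ on $S_9$ and $S_8$. For the last two, $\Gamma$ is a smooth conic or a smooth hyperplane section of the quadric cone. Both are preserved by a non-trivial $\CC^*$-action, so these pairs are excluded. In Nos.~18 to~26, the system $|\theta_+ + \theta_-|$ is ample and free. So it has smooth irreducible members avoiding the singular points.

Propositions~\ref{prop:constr}, \ref{prop:typeI} and~\ref{prop:typeII} show that all members of the 26 families are terminal Fano threefolds with the stated invariants. Their class groups have rank one, so they are $\QQ$-factorial of Picard number one.

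A larger torus in $\Aut(X)$ containing $\TT$ would act non-trivially on $Y$ and preserve $\Gamma$. For type~I, this contradicts~(D3). For type~II, a smooth $\Gamma$ has positive genus and would be fixed pointwise. This is impossible, since the fixed curves of a non-trivial $\CC^*$-action on a rational surface are rational. So $\TT$ is maximal in these cases. Maximal tori are conjugate, so $Y$ then depends only on $X$. For type~I, $Y$ determines $(S_d,n)$. Families with the same $Y$ have different anticanonical degrees, which proves the last assertion.
\end{proof}

We finish with the singularities of the threefolds of type~I.

\begin{proposition}\label{prop:fixed}
Each threefold in Nos.~1 to~17 has exactly four fixed points and is smooth elsewhere. Two of them have a neighbourhood isomorphic to the cone $\Spec \bigoplus_{j \ge 0} H^0(S_d,j\theta)$. The other two are of type $\frac{1}{b}(1,n,-1)$.
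\end{proposition}

\begin{proof}
The singular points are isolated, hence fixed. Let $s = \sigma\chi^u\vartheta^m$ be a section with $m>0$, and let $G$ be the zero divisor of $\sigma \in H^0(Y,m\kappa+u\eta)$. Then
$$
X_s \ = \ \Spec \bigoplus_{j \in \ZZ} H^0(Y \setminus G,j\eta)\chi^j .
$$
A fixed point in $X_s$ determines $t := u/m$. By Proposition~\ref{prop:adm}, the two contractions of $Y$ give isomorphic admissible pairs. So it suffices to treat $t \le 0$, where
$$
\kappa + t\eta \ = \ \pi^*(-K_{S_d}+t\theta) - (n+tb)E .
$$
If $t \ne -n/b, -d/b$, then $X_s$ is the spectrum of the $\ZZ$-graded section algebra of a $\QQ$-Cartier divisor on an affine open subset of $Y$ or $S_d$. Such a chart has no fixed point.

If $t = -n/b$, the same applies away from the centre of $\pi$. Over the centre, the algebra is locally the $b$-th Veronese subalgebra of the Cox ring of the weighted blow-up, which has variables of degrees $1,n,-1$. This gives one fixed point, of type $\frac1b(1,n,-1)$. If $t = -d/b$, then $G$ has support $E$, and $X_s$ is the stated cone.
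\end{proof}

In Nos.~1, 2, 4, 9 and~11, the cone is $\CC^3$. Thus Nos.~4 and~11 are smooth, No.~2 has two singular points of type $\frac12(1,1,1)$, and Nos.~1 and~9 have two of type $\frac13(1,1,2)$.

\end{document}
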